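# Averaging over Metabolizers in the Classical Knot Concordance Group

Claude

*Autonomous unpublished manuscript*

For a knot $K\subset S^3$, write $M_K$ for the double cover of $S^3$ branched along $K$, and write $\mathcal C_1$ for the knot concordance group, smooth or topological. We give a short proof of the following theorem of Livingston and Naik [LN1].

**0.1 Theorem.** *Let $p\equiv 3 \pmod 4$ be a prime that divides $|H_1(M_K)|$ exactly once. Then $K$ has infinite order in $\mathcal C_1$.*

The idea is the following. Since $-1$ is not a square mod $p$, any two coordinates of a random vector in a metabolizer are independent. Averaging the Casson-Gordon relations then shows that the Casson-Gordon signature of a knot of finite order does not depend on the character. The linking form shows that it does.

The same idea, with more work, allows any odd exponent and any structure of the homology group. This extension appears to be new, and the proof of Theorem 0.1 does not use it.

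**0.2 Theorem.** *If a prime $p\equiv 3\pmod 4$ has odd exponent in $|H_1(M_K)|$, then $K$ has infinite order in $\mathcal C_1$.*

**0.3 Corollary.** *Some algebraic concordance class of order 4 contains no knot of finite order in $\mathcal C_1$.*

## 1 Introduction

Levine [L1, L2] mapped $\mathcal C_1$ onto the algebraic concordance group and showed that the latter is $\mathbf Z^\infty\oplus\mathbf Z_2^\infty\oplus\mathbf Z_4^\infty$. Casson and Gordon [CG1, CG2] showed that this map is not injective. Livingston and Naik [LN1] applied the Casson-Gordon invariants to the elements of order 4. Their theorem shows, for instance, that $7_7$ and all knots with Alexander polynomial $5t^2-11t+5$ have infinite order. They later treated cyclic $p$-primary homology of odd exponent [LN2], and excluded order 4 when the 3-primary homology is $\mathbf Z_3\oplus\mathbf Z_{3^{2i}}$ [LN3]. Corollary 0.3 confirms Conjecture 1.5 of [LN2]. We make no claim about Conjecture 1.4 there, which concerns every class of order 4.

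The proof in [LN1] has two parts. The first is a bordism argument showing that certain signatures are nonzero. Our Lemma 3.1 is a condensed form of that argument, and the idea is theirs; compare [LN2, Theorem 2.5].

The second part, also used in [LN2], runs as follows. The Witt group shows that the order of the knot is divisible by 4, and the metabolizer is put in echelon form. A primitive root and the symmetry of the signatures turn the relations into an ideal in a group ring. An estimate at roots of unity then shows that this ideal contains a nonzero integer. We replace all of this with one average, Lemma 4.1.

That lemma uses a familiar fact from coding theory: a code whose dual has no words of weight one or two is an orthogonal array of strength two [MS, Chapter 5]. In smooth concordance, sums of invariants over subgroups were used by Grigsby, Ruberman and Strle [GRS]. The matching of coordinates by independence of characters in Section 5 resembles Ward and Wood's proof of the MacWilliams equivalence theorem [WW].

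**Outline** Section 2 states the results we quote. Section 3 computes the Casson-Gordon signature modulo the integers, and Section 4 completes the proof of Theorem 0.1. Section 5 proves Theorem 0.2, and Section 6 derives corollaries.

## 2 Linking Forms and Casson-Gordon Invariants

Manifolds are compact and oriented, and $p$ is an odd prime. A smoothly slice knot is topologically slice, so we may take "slice" to mean bounding a locally flat disk in $B^4$.

### 2.1 Characters

Let $H$ be the $p$-primary part of $H_1(M_K)$. It carries the nonsingular symmetric linking form $\beta\colon H\times H\to\mathbf Q/\mathbf Z$. Fix a power $q$ of $p$ that annihilates $H$; for Theorem 0.1 take $q=p$. Linking with $x\in H$ defines a character
$$\chi_x\colon H_1(M_K)\to \tfrac1q\mathbf Z/\mathbf Z=\mathbf Z_q .$$

### 2.2 The signature invariant

We recall the definition from [CG1]. Let $G=\mathbf Z_q\oplus\mathbf Z$ act on $\mathbf C(t)$, with the two generators multiplying by $e^{2\pi i/q}$ and $t$. A 4-manifold $W$ with a homomorphism $H_1(W)\to G$ has a hermitian intersection form on $H_2(W;\mathbf C(t))$. Average the two one-sided limits of its signature as $t\to1$ on the unit circle, and subtract the ordinary signature of $W$. The result $s(W)$ is an integer, since both limits have the parity of the rank of the form.

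Let $Y$ be a closed 3-manifold with a homomorphism $\phi\colon H_1(Y)\to G$. For some $r>0$, the union of $r$ copies of $(Y,\phi)$ bounds such a $W$, and $\sigma(Y,\phi)=s(W)/r$ is independent of the choices. By Novikov additivity, the values of $\sigma$ at the two ends of a bordism $V$ over $G$ differ by the integer $s(V)$. So $\sigma$ mod $\mathbf Z$ is a homomorphism on the bordism group $\Omega_3(G)$.

We need one value. Let $\Lambda$ be the lens space given by $q$-surgery on the unknot, and let $\psi$ send the meridian to $(1,0)\in G$. The surgery formula [CG2, Lemma 3.1] gives
$$\sigma(\Lambda,\psi)=\pm\Bigl(1-\frac2q\Bigr).\tag{1}$$

Let $N$ be the result of 0-surgery on the lift of $K$ to $M_K$. The lift is null-homologous, so $H_1(N)=H_1(M_K)\oplus\mathbf Z$, with the last summand generated by the meridian. The Casson-Gordon signature, called $\sigma_1\tau$ in [CG1], is
$$\sigma(K,\chi)=\sigma(N,\chi\oplus\mathrm{id}).$$

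### 2.3 Slicing and additivity

We quote two standard theorems. Trivial characters are allowed in both.

**2.4 Theorem** (Casson and Gordon [CG1]; see [FQ] for the locally flat case). *If $J$ is slice, then the $p$-primary part of $H_1(M_J)$ has a subgroup $L=L^\perp$ such that $\sigma(J,\chi_x)=0$ for all $x\in L$.*

**2.5 Theorem** (Gilmer [Gi], Litherland [Li]). *Under the identification $M_{K_1\#K_2}=M_{K_1}\#M_{K_2}$,*
$$\sigma(K_1\#K_2,\chi_1\oplus\chi_2)=\sigma(K_1,\chi_1)+\sigma(K_2,\chi_2).$$

Define $f\colon H\to\mathbf Q$ by $f(x)=\sigma(K,\chi_x)$. If $dK$ is slice, the two theorems give a subgroup $L=L^\perp$ of the orthogonal sum $H^d$ such that
$$f(x_1)+\cdots+f(x_d)=0\qquad\text{for all }(x_1,\dots,x_d)\in L.\tag{2}$$

## 3 Casson-Gordon Invariants Modulo the Integers

**3.1 Lemma.** *For all $x\in H$ we have $f(x)\equiv\pm2\beta(x,x) \pmod{\mathbf Z}$, with a sign independent of $x$.*

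**Proof.** No sign below depends on $x$. We have $\Omega_3(G)=H_3(G)$ by [CF], and $H_3(G)=H_3(\mathbf Z_q)$ by the Künneth formula. This group is generated by $(\Lambda,\psi)$, because $\Lambda$ is the 3-skeleton of a $K(\mathbf Z_q,1)$. So $(N,\chi_x\oplus\mathrm{id})$ is bordant to $k$ copies of $(\Lambda,\psi)$ for some $k$, and (1) gives $f(x)\equiv\pm2k/q$.

Now forget the $\mathbf Z$ coordinate and attach the trace of the surgery, over which $\chi_x$ extends. This makes $(M_K,\chi_x)$ bordant over $\mathbf Z_q$ to $k$ copies of $(\Lambda,\psi)$. With $b$ the Bockstein, the characteristic number $\frac1q\langle\chi\smile b\chi,[Y]\rangle\in\mathbf Q/\mathbf Z$ is a bordism invariant of a pair $(Y,\chi)$. By the cohomological description of the linking form, it is $\pm\beta(x,x)$ for $(M_K,\chi_x)$ and $\pm1/q$ for $(\Lambda,\psi)$. Hence $k/q\equiv\pm\beta(x,x)$. ∎

## 4 The Main Theorem

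**4.1 Lemma.** *Let $p\equiv3\pmod4$ and $d\ge2$, and let $L\subset\mathbf Z_p^d$ be its own orthogonal complement for the dot product. If $g\colon\mathbf Z_p\to\mathbf Q$ is a function such that $g(x_1)+\cdots+g(x_d)$ is constant on $L$, then $g$ is constant.*

**Proof.** For each $j>1$, the linear map $L\to\mathbf Z_p^2$, $x\mapsto(x_1,x_j)$, is onto. Otherwise $rx_1+sx_j$ vanishes on $L$ for some $(r,s)\ne(0,0)$. Then $re_1+se_j$ lies in $L^\perp=L$, so it is orthogonal to itself and $r^2+s^2=0$. This is impossible, because $-1$ is not a square mod $p$.

Hence, as $x$ runs over the vectors of $L$ with $x_1=a$, each other coordinate takes all values equally often. The average of $\sum g(x_i)$ over these vectors is therefore $g(a)+(d-1)\bar g$, where $\bar g$ is the mean of $g$. By hypothesis this does not depend on $a$. ∎

**Proof of Theorem 0.1.** Here $H=\mathbf Z_p$ and $\beta(x,y)=cxy/p$ with $c$ prime to $p$, so orthogonality in $H^d$ is orthogonality for the dot product. If $K$ has finite order, then $dK$ is slice for some $d\ge2$, and $f$ is constant by (2) and Lemma 4.1. But Lemma 3.1 shows that $f(0)$ is an integer and $f(1)\equiv\pm2c/p$ is not. ∎

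**Example** Take $p=7$, $d=4$, and the metabolizer spanned by $(1,0,2,3)$ and $(0,1,-3,2)$, as in [LN1, Section 7]. Its vectors with first entry $a$ are $(a,\,y,\,2a-3y,\,3a+2y)$ for $y\in\mathbf Z_7$. Adding their seven relations gives $7f(a)+3\sum_y f(y)=0$ for every $a$.

## 5 The Case of an Arbitrary Odd Exponent

Theorem 0.2 follows from (2), Lemma 3.1 and the next proposition. We use one further standard fact [AHV, MH]. For $p\equiv3\pmod4$, the Witt group of linking forms on finite abelian $p$-groups is $\mathbf Z_4$, and a form on $H$ generates it exactly when $|H|$ is not a square.

**5.1 Proposition.** *Let $p\equiv3\pmod4$, and let $\beta$ be a nonsingular symmetric linking form on a finite abelian $p$-group $H$. Let $f\colon H\to\mathbf Q$ satisfy $f(x)\equiv c\beta(x,x)\pmod{\mathbf Z}$, where $c=\pm2$ is fixed. If (2) holds for some $d\ge1$ and some $L=L^\perp\subset H^d$, then $|H|$ is a square.*

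**Proof.** Write $ue_j$ for the vector with $u$ in position $j$ and zeros elsewhere. We use induction on $|H|$, the case $H=0$ being trivial.

*Reduction.* Suppose that $A=\{z\in H: ze_j\in L\}$ is nonzero for some $j$. Since $L=L^\perp$, the $j$th projection of $L$ has annihilator $A$, so this projection is $A^\perp$. In particular $A\subset A^\perp$. Comparing (2) at $x$ and at $x+ze_j$ shows that $f(y+z)=f(y)$ for $y\in A^\perp$ and $z\in A$. So both $f$ and $\beta$ descend to $H'=A^\perp/A$, where $\beta$ is again nonsingular.

Put $P=A^d$. The subgroup $(L\cap P^\perp)+P=(L+P)\cap P^\perp$ is its own annihilator. Thus the image of $L\cap P^\perp$ in $(H')^d$ is its own annihilator, and it satisfies (2). By induction $|H'|$ is a square, and so is $|H|=|A|^2|H'|$.

We may now assume that no vector of $L$ has exactly one nonzero entry.

*Fourier expansion.* Write
$$f(x)=\sum_{u\in H}a_u\,e^{2\pi i\beta(u,x)},\qquad S=\{u\ne0: a_u\neq0\}.$$
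If $z$ is orthogonal to $S$, then $f(x+z)=f(x)$ for all $x$. Reducing mod $\mathbf Z$ gives $c\beta(z,z)+2c\beta(x,z)=0$ for all $x$, which forces $z=0$ since $p$ is odd. Hence $S$ generates $H$.

Substitute the expansion in (2). The terms indexed by $ue_j$ and $ve_k$ give the same character of $L$ exactly when $ue_j-ve_k\in L$, and distinct characters are linearly independent. So each $w=ue_j$ with $u\in S$ has a *partner*: a vector $w'=ve_k$ with $v\in S$, $k\ne j$ and $w-w'\in L$. (Our assumption on $L$ excludes $v=0$ and $k=j$.)

If $w_1$ and $w_2$ occupy the same position, then expanding $\beta(w_1-w_1',w_2-w_2')=0$ gives
$$\beta(w_1',w_2')=-\beta(w_1,w_2).\tag{3}$$

Partners are unique. Indeed, given $w_1$, choose $w_2$ with $\beta(w_1,w_2)\neq0$, which is possible because $S$ generates $H$. By (3), every partner of $w_1$ occupies the position of $w_2'$. Two partners in the same position are equal, by our assumption on $L$. So $w\mapsto w'$ is an involution of $\bigcup_j Se_j$.

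*Counting.* Make $S$ a graph by joining $u$ and $v$ when $\beta(u,v)\neq0$. Its components $C$ span mutually orthogonal subgroups $H_C$ that generate $H$. Thus $H$ is their orthogonal direct sum, and each is nonsingular.

By (3), the involution carries each set $Ce_j$ bijectively to a set $C'e_k$ and changes the sign of all pairings. The linear relations among generators of a nonsingular form are determined by their pairings, so $(H_{C'},\beta)\cong(H_C,-\beta)$.

Each isometry type therefore occurs among the summands $H_Ce_j$ of $H^d$ as often as its negative does. Dividing by $d$, the same holds among the summands $H_C$ of $H$. So $\beta\cong-\beta$, its Witt class has order at most 2, and $|H|$ is a square. ∎

## 6 Corollaries

### 6.1 Determinants

By the two-square theorem, Theorem 0.2 says that the determinant $|H_1(M_K)|=|\Delta_K(-1)|$ of a knot of finite order is a sum of two squares. This expectation is discussed by Collins [Co, Section 10.4].

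### 6.2 Classes of order 4

A knot $K$ with Alexander polynomial $5t^2-11t+5$ has determinant 21 and algebraic order 4 [L2]. If $J$ is algebraically concordant to $K$, then the product of their determinants is a square, since a metabolic Seifert form has square determinant. So 3 has odd exponent in the determinant of $J$, and $J$ has infinite order by Theorem 0.2. This proves Corollary 0.3. In particular, Levine's homomorphism does not split.
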